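\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\epsi}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathscr{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Num}{\mathfrak{N}}
\newcommand{\CE}{\mathbb{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of the space-time adiabatic theorem\\ and of response theory for gapped quantum systems}
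\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Teufel's space-time adiabatic theorem for interacting lattice fermions, and hence of response theory to all orders for perturbations that close the spectral gap. The theorem is obtained with its original error bound and in its original generality. This includes degenerate spectral patches, localised driving, and perturbations with merely super-polynomial decay.

We measure the locality of operators instead of that of interactions. The transformed Hamiltonian is then a smooth function of the two small parameters, uniformly in the volume, and one application of Taylor's theorem replaces the usual commutator expansions and their remainder estimates. The only dynamical input is a light-cone bound for single creation and annihilation operators, which we prove from scratch.

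\medskip
\noindent\textbf{Keywords.} Adiabatic theorem, linear response theory, non-equilibrium almost-stationary state, Lieb--Robinson bound.

\medskip
\noindent\textbf{Mathematics Subject Classification.} 81Q15; 81Q20; 81V70.
\end{abstract}

\section{Introduction}

Transport coefficients of insulators are routinely computed from Kubo's formula \cite{Ku}, that is, from the first term of a time-dependent perturbation series. The naive bound on the remainder grows with the volume of the system and with the time taken to switch the perturbation on, and both are large in the regime of interest. To justify the formula one needs an adiabatic theorem whose errors are uniform in the volume.

The first theorem of this kind is due to Bachmann, De Roeck and Fraas \cite{BDF}. It concerns spin systems whose gap stays open, and it was carried over to lattice fermions in \cite{MT}. Teufel \cite{T} then showed that only the unperturbed Hamiltonian needs a gap. His space-time adiabatic theorem admits slowly varying potentials and small quasi-local perturbations. It says that the system follows a dressed version of the unperturbed state, called a non-equilibrium almost-stationary state (NEASS). Response theory to all orders is a corollary. Later work treats infinite systems \cite{HT1,HT2,BTW}, local gaps \cite{HeWe}, and stretched-exponential error bounds in related settings \cite{YL,BMY}.

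The strategy is easy to describe. One block-diagonalises the Hamiltonian to high order by a quasi-local unitary and then applies Duhamel's formula. What makes the proofs long is the control of locality along the way. In \cite{T} the transformed Hamiltonian is expanded into four series of nested commutators. Their terms and remainders are estimated with six lemmas quoted from \cite{MT}, an adaptation of \cite[Theorem~4.8]{BMNS}, and a separate appendix on potentials. The streamlined infinite-volume proof of Becker, Teufel and Wesle \cite{BTW}, whose decay assumptions are closest to ours, builds on the two further papers \cite{BTW2,TW}.

In this article we keep the strategy and prove the theorem of \cite{T} without quoting any result on lattice systems. Three observations make this possible.

First, we put seminorms on operators by minimising over all decompositions into local terms. No decomposition and no decay function has to be carried through the construction, and the ordinary calculus of vector-valued functions applies. One elementary criterion shows that commutators, slowly varying potentials and time evolutions all act continuously.

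Second, the transformed Hamiltonian need not be expanded explicitly. It is given by one integral formula, which is smooth in the two small parameters with respect to our seminorms. The dressing is defined by a one-line recursion for Taylor coefficients. That the recursion works is checked in a fixed finite volume, with no regard for locality, and Taylor's theorem supplies the uniform remainder bound.

Third, it suffices to control the anticommutator of two evolved creation or annihilation operators. For this quantity a linear light cone follows from Gr\"onwall's lemma and a short bootstrap over time scales. This also supplies a step that is missing in \cite{T}: the propagation bound used there for long times, \cite[Lemma~B.5]{T}, assumes exponential decay, while the perturbation only decays super-polynomially. In \cite{BTW} such decay is handled with an algebraic light cone, at the price of a higher power of time in the error.

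Several ingredients are borrowed. The dressing ansatz, its determination order by order, and the Duhamel argument come from \cite{BDF,MT,T}. The quasi-local inverse of the Liouvillian goes back to \cite{HW,BMNS}, and the idea of applying it to a potential through a commutator is from \cite{T}. Norms with polynomial weights, smooth families and canonical local decompositions appear in the work of Kapustin and Sopenko \cite{KS}, see also \cite{BTW}. Our continuity criterion is an elementary relative of the quasi-local maps of \cite{NSY2}, and the Gr\"onwall step is the argument of Lieb and Robinson \cite{LR,NSY1}. For spin systems with power-law interactions, linear light cones were proved by finer multiscale methods in \cite{CL,KuSa}. Chaining short time steps and reducing to single-site operators are familiar from that literature, see \cite{KuSa,Tr}. The latter reduction is problematic for fermionic commutator bounds \cite{TW}, and we make it work by using anticommutators. What we add is the organisation described above and the bootstrap in Appendix~\ref{app:cone}.

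The article is organised as follows. Section~\ref{sec:frame} sets up the framework and states three lemmas on locality. Sections~\ref{sec:NEASS} and~\ref{sec:response} contain the results on the NEASS and on response theory. They follow from the space-time adiabatic theorem, which is stated in Section~\ref{sec:spacetime} and proved in Section~\ref{sec:proofs}. Appendix~\ref{app:cone} establishes the light cone and Appendix~\ref{app:local} the two lemmas used in the proofs. Appendix~\ref{app:spaces} only translates between our spaces and those of \cite{T}.

\section{The mathematical framework}\label{sec:frame}

The systems are those of \cite{T}. Constants $C$ may change from line to line. They never depend on the volume, on the small parameters, on time, or on the observable.

\subsection{The lattice and the algebra of observables}

For $M\in2\N$ let $\Lambda=\{-\frac M2+1,\dots,\frac M2\}^d$, with some of the $d$ directions closed periodically, and let $|x-y|$ be the resulting $\ell^1$-distance. For $X\subset\Lambda$ we write $X^r$ for the set of sites within distance $r$ of $X$, and $\langle X\rangle:=1+\mathrm{diam}\,X$. Thus $|X|\le C\langle X\rangle^d$.

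On the fermionic Fock space over $\ell^2(\Lambda,\C^q)$, let $\A_X$ be the unital algebra generated by the operators $a_{i,x},a^*_{i,x}$ with $x\in X$. Put $n_x:=\sum_ia^*_{i,x}a_{i,x}$ and $\Num:=\sum_xn_x$. The elements of $\A_X$ that commute with $\Num$ form a subalgebra $\A_X^\Num$. They are even and so commute with $\A_{\Lambda\setminus X}$. We write
\[
\ad_GA:=-\I[G,A]\,,\qquad\text{so that}\qquad \E^{s\ad_G}A=\E^{-\I sG}A\,\E^{\I sG}\,.
\]

\subsection{Quasi-local operator-families}

A localisation vector $L$ consists of $\ell\in\{0,1\}^d$ and a point $l\in\Lambda$ for each $\Lambda$. We denote by $\dist(x,L)$ the distance from $x$ to the plane $\{y: y_j=l_j\text{ whenever }\ell_j=1\}$, which has codimension $|\ell|$. With $\alpha=1$ or $\alpha=\epsi\in(0,1]$, the associated weight is
\[
w(x):=1+\alpha\,\dist(x,L)\,.\qquad\text{It satisfies}\quad w(x)\le(1+|x-y|)\,w(y)\,.
\]
An interaction for $A\in\A_\Lambda^\Num$ is a decomposition $A=\sum_{X\subset\Lambda}\Phi(X)$ with $\Phi(X)\in\A_X^\Num$. For $k\in\N_0$ we define the seminorm
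\[
\|A\|_{k,w}:=\inf_\Phi\;\max_{x\in\Lambda}\;w(x)^k\sum_{X\ni x}\langle X\rangle^k\,\|\Phi(X)\|\,,
\]
where the infimum runs over all interactions for $A$. It increases with $k$. It ignores the scalar $\Phi(\emptyset)$, which plays no role below.

\begin{definition}[\bf Quasi-local families]
An operator-family $A$ assigns an element of $\A_\Lambda^\Num$ to each $\Lambda$ and each $\epsi\in(0,1]$. It may also depend smoothly on a time $t$ in an interval $I$ and on an auxiliary variable $z\in[0,1]^2$. We write $A\in\Q_w$ if
\[
\sup_{\Lambda,\epsi,t,z}\|\partial_{t,z}^\beta A\|_{k,w}<\infty\qquad\text{for all $k$ and all multi-indices $\beta$.}
\]
\end{definition}

No regularity in $\epsi$ is required. For $w\equiv1$ we write $\Q_1$, and clearly $\Q_w\subset\Q_1$.

The spaces in \cite{T} are defined differently. Let $\mathcal S$ be the set of bounded, non-increasing, rapidly decreasing functions $\zeta:[0,\infty)\to(0,\infty)$ with $\zeta(r+s)\ge\zeta(r)\zeta(s)$. With $d_L(x,y):=|x-y|+\alpha\,\dist(x,L)+\alpha\,\dist(y,L)$, put
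\[
\|\Phi\|_{\zeta,n,L_\alpha}:=\sup_{\Lambda,\epsi}\;\max_{x,y\in\Lambda}\;\frac{(1+d_L(x,y))^{d+1}}{\zeta(d_L(x,y))}\sum_{X\ni x,y}\langle X\rangle^n\,\|\Phi(X)\|\,.
\]
A family $A(t)$ lies in $\mathcal L_{I,\mathcal S,\infty,L_\alpha}$ if it has a smooth interaction such that for each $n$ there is $\zeta\in\mathcal S$ with $\sup_t\|\partial_t^j\Phi\|_{\zeta,n,L_\alpha}<\infty$ for all $j$. The two notions agree.

\begin{lemma}\label{lem:spaces}
If $\Phi$ is an interaction for $A$, then $\|A\|_{k,w}\le C_{k,\zeta}\|\Phi\|_{\zeta,0,L_\alpha}$ for all $k$ and all $\zeta\in\mathcal S$. For families that do not depend on $z$ one has $\Q_w=\mathcal L_{I,\mathcal S,\infty,L_\alpha}$.
\end{lemma}

From now on we fix $\gamma\in\{0,1\}$, $\zeta\in\mathcal S$, and two localisation vectors $L^H$ and $L$ with $\ell_H\cdot\ell=0$. They describe where the system is driven and where it is observed. We set
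\[
w_H:=1+\epsi^\gamma\dist(\cdot,L^H)\,,\quad w_B:=1+\dist(\cdot,L)\,,\quad \Vol:=\epsi^{-\gamma|\ell_H|}M^{d-|\ell|-|\ell_H|}\,,
\]
and $\Q_H:=\Q_{w_H}$. An observable is a time-independent family $B$ with an interaction $\Phi_B$ such that $\|B\|_\zeta:=\|\Phi_B\|_{\zeta,0,L_1}<\infty$. Its normalised expectation is
\[
\langle B\rangle_\rho:=\Vol^{-1}\,\tr(\rho B)\,.
\]

\subsection{Slowly varying potentials and time evolutions}

A slowly varying potential is a family of real functions $v=v^{\epsi,\Lambda}(t,x)$, smooth in $t$, with
\[
|\partial_t^jv(t,x)-\partial_t^jv(t,y)|\le C_j\,\epsi\,|x-y|\qquad\text{for all }j\in\N_0\,.
\]
We put $V_v:=\sum_xv(t,x)\,n_x$. The next two lemmas are all that the proofs in Section~\ref{sec:proofs} need to know about locality.

\begin{lemma}\label{lem:closure}
Let $A\in\Q_w$ and $G=G^*\in\Q_1$. Let $v$ be slowly varying, and let $\nu$ be a signed measure on $\R$ with finite absolute moments of all orders. Then
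\[
{\rm(a)}\ \ \ad_GA\,,\qquad{\rm(b)}\ \ \epsi^{-1}\ad_{V_v}A\,,\qquad{\rm(c)}\ \int\E^{s\ad_G}A\;\nu(\D s)
\]
belong to $\Q_w$. Their bounds are linear in those of $A$, with constants that depend only on $\nu$ and on the bounds for $G$ and $v$.
\end{lemma}

Now let $G(t)$ be self-adjoint with $\sup_{\Lambda,\epsi,t}\|G(t)\|_{k,1}<\infty$ for all $k$, and let $v$ be any real potential. Both need only be continuous in $t$. They generate automorphisms $\tau_{t,s}$ through
\begin{equation}\label{eq:tau}
\partial_t\tau_{t,s}=\ad_{G(t)+V_v(t)}\,\tau_{t,s}\,,\qquad\tau_{s,s}=\mathrm{id}\,.
\end{equation}

\begin{lemma}\label{lem:comm}
With a constant that depends only on the bounds for $G$,
\[
\|[A,\tau_{t,s}B]\|\le C\,\Vol\,(1+|t-s|)^d\,\|A\|_{d+1,w_H}\,\|B\|_{d+1,w_B}\qquad\text{for all }A,B\in\A_\Lambda^\Num\,.
\]
\end{lemma}

\section{Non-equilibrium almost-stationary states}\label{sec:NEASS}

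We consider Hamiltonians
\[
H=H_0+V_v+\epsi H_1=H_0+\epsi V\,,\qquad V:=\epsi^{-1}V_v+H_1\,,
\]
on all boxes with $M\ge M_0$. The following assumptions hold throughout.

\medskip
\noindent{\bf(A1) Assumptions on $H_0$.}\\
{\em $H_0\in\Q_1$ is self-adjoint and independent of $\epsi$, and $\dot H_0\in\Q_H$. There are constants $g>\tilde g>0$ and continuous real functions $f^\Lambda_\pm(t)\notin\sigma(H_0(t))$ with $f^\Lambda_+-f^\Lambda_-\le\tilde g$, such that $\sigma_*(t):=\sigma(H_0(t))\cap[f^\Lambda_-(t),f^\Lambda_+(t)]$ has distance at least $g$ from the rest of the spectrum. Its spectral projection is $P_*(t)$.}

\medskip
\noindent{\bf(A2) Assumptions on the perturbations.}\\
{\em $H_1\in\Q_H$ is self-adjoint, $v$ is slowly varying, and $\epsi^{-1}[H_0,V_v]\in\Q_H$.}

\medskip
For $\ell_H=0$ the last condition is automatic by Lemma~\ref{lem:closure}(b). By the inequality in Lemma~\ref{lem:spaces}, the hypotheses of \cite{T} imply ours.

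In this section and the next, $H_0$ and $V$ do not depend on time and $\tr P_*$ is bounded uniformly in $\Lambda$. The two results below are proved in Section~\ref{sec:proofNEASS}.

\begin{theorem}[\bf Non-equilibrium almost-stationary states]\label{thm:NEASS}
There are self-adjoint $A_\mu,R_n\in\Q_H$ such that for each $n\in\N$ the projection
\[
\Pi_n:=\E^{\I\epsi S_n}P_*\,\E^{-\I\epsi S_n}\,,\qquad S_n:=\sum_{\mu=1}^n\epsi^{\mu-1}A_\mu\,,
\]
commutes with $H+\epsi^{n+1}R_n$. For $\rho(t):=\E^{-\I Ht}\,\Pi_n\,\E^{\I Ht}$ and every observable $B$,
\begin{equation}\label{eq:static}
\big|\langle B\rangle_{\rho(t)}-\langle B\rangle_{\rho(0)}\big|\le C\,\epsi^{n+1}\,|t|\,(1+|t|)^d\,\|B\|_\zeta\,.
\end{equation}
Moreover, there is a self-adjoint $S_\infty\in\Q_H$ such that $\Pi_\infty:=\E^{\I\epsi S_\infty}P_*\E^{-\I\epsi S_\infty}$ has both properties for every $n$, with suitable $R_n\in\Q_H$. For this state the left side of \eqref{eq:static} is at most $C\epsi^{n+1}(1+|\epsi^mt|^{d+1})\|B\|_\zeta$, for any given $n,m\ge1$.
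\end{theorem}

Thus the sequence $(S_\infty,0,0,\dots)$ has all the properties asserted in \cite[Theorem~3.1]{T}. We do not claim the last bound, with arbitrary $m$, for the series truncated at a fixed order, and it is not needed below.

\begin{proposition}[\bf Asymptotic expansion of the NEASS]\label{prop:expand}
Let $\mathcal K_j$ be the coefficient of $z_1^j$ in $\exp(\sum_\mu z_1^\mu\ad_{A_\mu})$, so that $\mathcal K_0=\mathrm{id}$, $\mathcal K_1=\ad_{A_1}$ and $\mathcal K_2=\ad_{A_2}+\frac12\ad_{A_1}^2$. Then $|\langle\mathcal K_jB\rangle_{P_*}|\le C\|B\|_\zeta$ for $j\ge1$, and for $0\le m\le n$
\[
\Big|\langle B\rangle_{\Pi_n}-\sum_{j=0}^m\epsi^j\langle\mathcal K_jB\rangle_{P_*}\Big|\le C\,\epsi^{m+1}\|B\|_\zeta\,.
\]
In each finite volume $\tr(P_*\mathcal K_jB)=\tr(P^{(j)}B)$, where $\sum_jz_1^jP^{(j)}$ is the Rayleigh--Schr\"odinger series of the spectral projection of $H_0+z_1V$ that continues $P_*$.
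\end{proposition}

For $\sigma_*=\{E_*\}$ and $R_*:=(H_0-E_*)^{-1}(1-P_*)$ one has $P^{(1)}=-P_*VR_*-R_*VP_*$. This gives Kubo's formula $\langle\mathcal K_1B\rangle_{P_*}=\langle[[R_*,V],B]\rangle_{P_*}$. The higher coefficients, including the second-order formula in \cite{T}, can be read off from \cite[Chapter~II]{K} in the same way.

\section{Linear response theory}\label{sec:response}

Let $f:\R\to\R$ be smooth, with $f(t)=0$ for $t\le-1$ and $f(t)=1$ for $t\ge0$. We switch the perturbation on at rate $\eta\in(0,1]$, so that the state solves
\[
\I\eta\,\dot\rho(t)=[H_0+f(t)\,\epsi V,\rho(t)]\,,\qquad\rho(-1)=P_*\,.
\]
The following is \cite[Theorem~4.1]{T}.

\begin{theorem}[\bf Response theory to all orders]\label{thm:response}
For $n\in\N$ and $m\ge1$ there is a constant $C$ such that for all observables $B$, all $t\ge0$ and all $\eta\in[\epsi^m,\epsi^{1/m}]$
\[
\Big|\langle B\rangle_{\rho(t)}-\langle B\rangle_{P_*}-\sum_{j=1}^n\epsi^j\langle\mathcal K_jB\rangle_{P_*}\Big|\le C\,\epsi^{n+1}(1+t^{d+1})\,\|B\|_\zeta\,.
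\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:adi} below to $H_0+f(t)\epsi V$, with $t_0=-1$, $\rho_0=P_*$, and an order $N\ge m(n+d+2)$. By Proposition~\ref{prop:adi}(ii) and (iii), the dressed state equals $P_*$ at $t=-1$ and equals the NEASS $\Pi_N$ of $H$ for $t\ge0$. Hence
\[
\big|\langle B\rangle_{\rho(t)}-\langle B\rangle_{\Pi_N}\big|\le C\,\frac{\epsi^{N+1}+\eta^{N+1}}{\eta^{d+1}}\,(1+t^{d+1})\,\|B\|_\zeta\,.
\]
The fraction is at most $2\epsi^{n+1}$. Now expand $\langle B\rangle_{\Pi_N}$ to order $n$ with Proposition~\ref{prop:expand}.
\end{proof}

\section{The space-time adiabatic theorem}\label{sec:spacetime}

We return to time-dependent $H_0$ and $V$. As in \cite{T}, the adiabatic parameter is written as $\eta=\epsi\delta$ with $\delta\in[0,1/\epsi]$. The next two statements are Proposition~5.1 and Theorem~5.1 of \cite{T}.

\begin{proposition}[\bf The space-time adiabatic expansion]\label{prop:adi}
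Assume {\rm(A1)} and {\rm(A2)}. There are self-adjoint families $K$, $(A_\mu^\delta)_{\mu\ge1}$ and $(h^\delta_\mu)_{\mu\ge0}$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $K\in\Q_H$ generates parallel transport: $\I\dot P_*=[K,P_*]$ and $P_*KP_*=0$. All $h_\mu^\delta$ commute with $P_*$, and $\epsi^{-1}(h_0^\delta-H_0-V_v)\in\Q_H$ is independent of $\delta$.
\item[\rm(ii)] For $\mu\ge1$, both $A_\mu^\delta$ and $h_\mu^\delta$ are polynomials in $\delta$ of degree at most $\mu$ with coefficients in $\Q_H$. The $A_\mu^0(t)$ are the coefficients of the NEASS of the frozen Hamiltonian $H(t)$.
\item[\rm(iii)] If the first $n$ time-derivatives of the family $H$ vanish at $\tilde t$, then $A_\mu^\delta(\tilde t)=A_\mu^0(\tilde t)$ for $\mu\le n$. If in addition $V(\tilde t)=0$, these operators vanish.
\item[\rm(iv)] For each $n\in\N_0$ there is a self-adjoint $R_n^\delta\in\Q_H$, with bounds uniform in $\delta$, such that the following holds. If $P_n(t)$ solves the effective equation
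\begin{equation}\label{eq:eff}
\I\eta\,\dot P_n=\Big[\eta K+\sum_{\mu=0}^n\epsi^\mu h_\mu^\delta\,,\,P_n\Big]\,,
\end{equation}
then $\Pi_n^\delta:=\E^{\I\epsi S_n^\delta}P_n\,\E^{-\I\epsi S_n^\delta}$, with $S_n^\delta:=\sum_{\mu=1}^n\epsi^{\mu-1}A_\mu^\delta$, solves
\begin{equation}\label{eq:almost}
\I\eta\,\dot\Pi_n^\delta=\big[H+(\epsi^{n+1}+\eta^{n+1})R_n^\delta\,,\,\Pi_n^\delta\big]\,.
\end{equation}
\end{enumerate}
\end{proposition}

By (i), $P_*(t)$ itself solves \eqref{eq:eff}. For $\eta>0$, a state that starts in the range of $P_*(t_0)$ therefore stays in the range of $P_*(t)$.

\begin{theorem}[\bf The space-time adiabatic theorem]\label{thm:adi}
Assume {\rm(A1)} and {\rm(A2)}, and let $n\in\N_0$, $t_0\in I$ and $\eta=\epsi\delta\in(0,1]$. Let $P_n$ solve \eqref{eq:eff} with $P_n(t_0)=\rho_0$, where $\rho_0=P_*(t_0)\rho_0P_*(t_0)\ge0$ and $\tr\rho_0\le\kappa$. Let $\rho$ solve
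\[
\I\eta\,\dot\rho(t)=[H(t),\rho(t)]\,,\qquad\rho(t_0)=\Pi_n^\delta(t_0)\,.
\]
Then for all observables $B$ and all $t\in I$
\[
\big|\langle B\rangle_{\rho(t)}-\langle B\rangle_{\Pi_n^\delta(t)}\big|\le C\,\kappa\,\frac{\epsi^{n+1}+\eta^{n+1}}{\eta^{d+1}}\,|t-t_0|\,\big(\eta^d+|t-t_0|^d\big)\,\|B\|_\zeta\,.
\]
\end{theorem}

\begin{remark}\rm
(a) The bound in \cite{T} has $1$ in place of $\eta^d$, and the larger norm $\|\Phi_B\|_{\zeta,2d,L_1}$ in place of $\|B\|_\zeta$. Here we read the factor $\mathrm{diam}(X)^n$ in the norms of \cite{T} as $\langle X\rangle^n$, since otherwise on-site observables would have norm zero.

(b) As in the construction in \cite{T}, $h_0^\delta$ contains $H_0+V_v$, and only the rest of it is localised. The sign of $K$ is the one for which $P_*$ solves \eqref{eq:eff}.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The space-time adiabatic expansion}

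\begin{proof}[Proof of Proposition~\ref{prop:adi}]
\emph{Inverting the Liouvillian.} Fix a smooth, real, even function $\chi$ with $\chi=0$ on $[-\tilde g,\tilde g]$ and $\chi=1$ outside $(-g,g)$. The function $\chi(\omega)/\omega^2$ and all its derivatives are integrable. So it equals $\int\varphi(s)\E^{-\I s\omega}\D s$ for a bounded, real, rapidly decreasing $\varphi$. Put
\[
\mathcal IA:=-\int\varphi(s)\,\E^{s\ad_{H_0}}\ad_{H_0}A\;\D s\,,\qquad\mathcal DA:=A-\ad_{H_0}\mathcal IA\,.
\]
Both maps preserve self-adjointness, and by Lemma~\ref{lem:closure}(c)
\begin{equation}\label{eq:Ilocal}
\ad_{H_0}A\in\Q_H\quad\Longrightarrow\quad\mathcal IA\in\Q_H\,.
\end{equation}
This applies to every $A\in\Q_H$ and, by (A2), to $\epsi^{-1}V_v$ and $V$.

In an eigenbasis of $H_0$, the maps $\ad_{H_0}$, $\mathcal I$ and $\mathcal D$ multiply a matrix element with energy difference $\omega$ by $-\I\omega$, $\I\chi(\omega)/\omega$ and $1-\chi(\omega)$. By (A1), $\mathcal DA$ therefore commutes with $P_*$, we have $P_*(\mathcal IA)P_*=0$, and $\mathcal I$ inverts $\ad_{H_0}$ on operators that are off-diagonal with respect to $P_*$. The projection $P_*$ is smooth by the Riesz formula, and $\dot P_*$ is off-diagonal. Applying $\mathcal I$ to $\ad_{H_0}\dot P_*=-\ad_{\dot H_0}P_*$ gives $\dot P_*=\ad_KP_*$ for $K:=-\mathcal I\dot H_0\in\Q_H$.

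\smallskip
\emph{The transformed Hamiltonian.} We replace $(\epsi,\eta)$ by a free variable $z=(z_1,z_2)\in[0,1]^2$, leaving the $\epsi$-dependence inside $V$ untouched. For a self-adjoint family $Y$ let
\begin{equation}\label{eq:F}
F[Y]:=\E^{-\I Y}(H_0+z_1V)\,\E^{\I Y}-\I z_2\,\E^{-\I Y}\partial_t\E^{\I Y}-z_2K\,.
\end{equation}
By the fundamental theorem of calculus and Duhamel's formula,
\begin{align}
F[Y]&=H_0+z_1V-z_2K+J[Y]\,,\nonumber\\
J[Y]&:=\int_0^1\E^{u\ad_Y}\big(z_2\dot Y-\ad_{H_0}Y-z_1\ad_VY\big)\,\D u\,.\label{eq:J}
\end{align}
Lemma~\ref{lem:closure} shows that $J[Y]\in\Q_H$ whenever $Y\in\Q_H$.

\smallskip
\emph{The recursion.} Write $[\,\cdot\,]_\mu$ for the homogeneous part of degree $\mu$ in the Taylor series at $z=0$. Starting from $Y_0:=0$, define
\begin{equation}\label{eq:rec}
G_\mu:=\big[F[Y_{\mu-1}]\big]_\mu\,,\qquad Y_\mu:=Y_{\mu-1}+\mathcal IG_\mu\,.
\end{equation}
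Here $G_1=z_1V-z_2K$, and $G_\mu=[J[Y_{\mu-1}]]_\mu$ for $\mu\ge2$. By \eqref{eq:Ilocal} and induction, all $Y_\mu$ are self-adjoint and lie in $\Q_H$, and so do the $G_\mu$ with $\mu\ge2$.

Fix $\Lambda$, $\epsi$ and $t$ for a moment. Since $Y_{\mu-1}=\Or(|z|)$ and $Y_\mu-Y_{\mu-1}=\Or(|z|^\mu)$, formula \eqref{eq:J} gives
\[
F[Y_\mu]=F[Y_{\mu-1}]-\ad_{H_0}\mathcal IG_\mu+\Or(|z|^{\mu+1})\,.
\]
So step $\mu$ turns the Taylor term $G_\mu$ into $\mathcal DG_\mu$ and leaves the lower ones alone. Consequently, for $n\ge1$,
\begin{equation}\label{eq:normal}
F[Y_n]=H_0+\sum_{\mu=1}^n\mathcal DG_\mu+W_n\,,
\end{equation}
where $W_n$ is the Taylor remainder of order $n$ of $F[Y_n]$, and hence that of $J[Y_n]\in\Q_H$. Taylor's theorem now yields, uniformly in $\Lambda$, $\epsi$ and $t$,
\begin{equation}\label{eq:rem}
\|\partial_t^jW_n\|_{k,w_H}\le C_{j,k,n}\,|z|^{n+1}\,.
\end{equation}

\smallskip
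\emph{Reading off the result.} Define $A_\mu^\delta:=\mathcal IG_\mu(1,\delta)$ and
\[
h_0^\delta:=H_0+\mathcal DV_v\,,\qquad h_1^\delta:=\mathcal D(H_1-\delta K)\,,\qquad h_\mu^\delta:=\mathcal DG_\mu(1,\delta)\quad(\mu\ge2)\,.
\]
Then (i) and the first part of (ii) hold. At $z=(\epsi,\eta)$ we have $Y_n=\epsi S_n^\delta$, and \eqref{eq:normal} reads $F[Y_n]=\sum_{\mu=0}^n\epsi^\mu h_\mu^\delta+W_n$. This identity and \eqref{eq:rem} also hold for $n=0$, with $W_0:=\ad_{H_0}\mathcal IV_v+\epsi H_1-\eta K$. Writing $U:=\E^{\I Y_n}$, we get from \eqref{eq:eff} and \eqref{eq:F}
\[
\I\eta\,\partial_t(UP_nU^*)=U\big[\I\eta\,U^*\dot U+\eta K+F[Y_n]-W_n,\,P_n\big]U^*=\big[H-UW_nU^*,\,UP_nU^*\big]\,.
\]
This is \eqref{eq:almost} with $R_n^\delta:=-(\epsi^{n+1}+\eta^{n+1})^{-1}UW_nU^*$. By \eqref{eq:rem} and Lemma~\ref{lem:closure}(c), $R_n^\delta\in\Q_H$ uniformly in $\delta$. This proves (iv).

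In \eqref{eq:F} time-derivatives occur only with a factor $z_2$, and $z_2$ occurs only with a time-derivative. So setting $\delta=0$ gives the same coefficients as freezing $H_0$ and $V$ at time $t$, which completes (ii). If $V(t)=0$, the frozen recursion gives zero.

Finally, by induction $A_\mu^\delta(t)$ is a smooth function of $H_0$, $V$ and their first $\mu$ derivatives at $t$. This proves (iii) when the derivatives of $H_0$ and $V$ vanish separately. If only those of $H$ vanish, letting $\epsi\to0$ at fixed $\Lambda$ shows that those of $H_0$, and hence of $V$, lie in the span of $1$ and $\Num$. Such terms are central in $\A_\Lambda^\Num$ and do not affect $K$, $J$ or $Y_\mu$.
\end{proof}

\subsection{Proof of the adiabatic theorem}

\begin{proof}[Proof of Theorem~\ref{thm:adi}]
We use only that $\Pi:=\Pi_n^\delta$ has trace norm at most $\kappa$ and solves $\I\eta\dot\Pi=[H+\lambda R,\Pi]$, where $R\in\Q_H$ and $\lambda=\epsi^{n+1}+\eta^{n+1}$.

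Let $B(s)$ solve $\I\eta\,\partial_sB(s)=[H(s),B(s)]$ with $B(t)=B$. Then $\tr(\rho(s)B(s))$ is constant in $s$, and differentiating $\tr(\Pi(s)B(s))$ gives
\[
\tr\big((\Pi(t)-\rho(t))B\big)=\frac{\I\lambda}\eta\int_{t_0}^t\tr\big(\Pi(s)\,[R(s),B(s)]\big)\,\D s\,.
\]
After rescaling time, $B(s)$ is the image of $B$ under an evolution \eqref{eq:tau} with $G=H_0+\epsi H_1$ and duration $|t-s|/\eta$. By Lemmas~\ref{lem:comm} and~\ref{lem:spaces},
\begin{equation}\label{eq:duhamel}
\big|\langle B\rangle_{\rho(t)}-\langle B\rangle_{\Pi(t)}\big|\le C\,\kappa\,\lambda\,\frac{|t-t_0|}\eta\Big(1+\frac{|t-t_0|}\eta\Big)^d\,\|B\|_\zeta\,,
\end{equation}
which is the claim.
\end{proof}

\subsection{Proofs of the statements about the NEASS}\label{sec:proofNEASS}

\begin{proof}[Proof of Theorem~\ref{thm:NEASS}]
Take $\delta=0$ and $P_n=P_*$ in Proposition~\ref{prop:adi}. Then \eqref{eq:almost} says that $\Pi_n$ commutes with $H+\epsi^{n+1}R_n$. So \eqref{eq:duhamel} applies to the constant function $\Pi_n$, with $\eta=1$ and $\lambda=\epsi^{n+1}$, and gives \eqref{eq:static}.

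To obtain $S_\infty$ we resum the series, as is done in \cite{HT1}. Let
\[
c_n:=\sup_{\Lambda,\epsi}\Big(\|R_n\|_{n,w_H}+\sum_{\mu\le n}\|A_\mu\|_{n,w_H}\Big)\,.
\]
Let $N(\epsi)$ be the largest $n\le1/\epsi$ with $\epsi c_n\le1$, or $1$ if there is none, and put $S_\infty:=S_{N(\epsi)}$. Fix $k,n\ge1$. Whenever $N(\epsi)>\max\{k,n\}$,
\[
\|S_\infty\|_{k,w_H}\le\|A_1\|_{k,w_H}+1\,,\qquad\epsi^{N(\epsi)+1}\|R_{N(\epsi)}\|_{k,w_H}\le\epsi^{n+1}\,.
\]
Since $N(\epsi)\to\infty$ as $\epsi\to0$, the remaining values of $\epsi$ are bounded away from zero, and they involve only finitely many orders. Hence $S_\infty\in\Q_H$, and $\Pi_\infty$ has both properties for every $n$. The last bound follows from \eqref{eq:static} at any order $\ge n+m(d+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expand}]
Let $Y:=Y_n=\sum_{\mu\le n}z_1^\mu A_\mu$. At $z_1=\epsi$ we have $\tr(\Pi_nB)=\tr(P_*\E^{\ad_Y}B)$. Moreover,
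\[
\E^{\ad_Y}B-B=\ad_Y\tilde B\qquad\text{with}\qquad\tilde B:=\int_0^1\E^{u\ad_Y}B\,\D u\,.
\]
Here $Y\in\Q_H$, and $\tilde B\in\Q_{w_B}$ with bounds proportional to $\|B\|_\zeta$. By Leibniz' rule and Lemma~\ref{lem:comm} with $t=s$, each $z_1$-derivative of $\ad_Y\tilde B$ has norm at most $C\,\Vol\,\|B\|_\zeta$. Both estimates now follow from Taylor's theorem.

For the last claim fix $\Lambda$ and $\epsi$, and take $n\ge j$. The operator $H_0+\sum_{\mu\le n}\mathcal DG_\mu$ commutes with $P_*$, so for small $z_1$ its Riesz projection around $\sigma_*$ is $P_*$. By \eqref{eq:normal}, that of $H_0+z_1V$ is $\E^{\I Y}P_*\E^{-\I Y}+\Or(z_1^{n+1})$. Now compare coefficients.
\end{proof}

Keeping both variables $z_1,z_2$ in the first part of this proof gives the expansion of the time-dependent state $\Pi_n^\delta(t)$, with an error of order $\epsi^{m+1}+\eta^{m+1}$.

\appendix
\section*{Appendices}

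\section{A linear light cone}\label{app:cone}

The letters $b,b',b''$ denote single creation or annihilation operators. We write $b\in X$ if the site of $b$ lies in $X$, and $|b-b'|$ for the distance between the sites. For operators of definite parity, $[A,O\}$ is the anticommutator if both are odd and the commutator otherwise.

We first recall the conditional expectations, cf.\ \cite{NSY1}. The Majorana operators $c=a+a^*$ and $c=\I(a-a^*)$ are anticommuting self-adjoint unitaries. Their ordered monomials form a basis of $\A_\Lambda$ that is orthogonal for the Hilbert--Schmidt product. Conjugation $\sigma_c$ by the unitary $c\,(-1)^\Num$ flips the sign of $c$ and fixes all other Majorana operators. Hence
\[
\CE_X:=\prod_{c\notin X}\tfrac12(\mathrm{id}+\sigma_c)
\]
is a contraction in operator norm that deletes the monomials not supported in $X$. In particular $\CE_X\CE_Z=\CE_{X\cap Z}$. As the orthogonal projection onto $\A_X$, it commutes with conjugation by $\E^{\I s\Num}$. So it preserves parity and maps $\A_\Lambda^\Num$ to $\A_X^\Num$.

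If $A$ has definite parity, then $A-\sigma_cA=[A,c\}\,c$. Telescoping the product gives
\begin{equation}\label{eq:approx}
\|A-\CE_XA\|\le\sum_{b\notin X}\|[A,b\}\|\,.
\end{equation}
If also $O\in\A_X$ has definite parity, then $[\CE_{\Lambda\setminus X}A,O\}=0$, and therefore
\begin{equation}\label{eq:single}
\|[A,O\}\|\le2\|O\|\sum_{b\in X}\|[A,b\}\|\,.
\end{equation}
Let $\tau=\tau_{t,s}$ be as in \eqref{eq:tau}. Taking $A=\tau^{-1}b'$ in \eqref{eq:single} yields
\begin{equation}\label{eq:dual}
\|[\tau O,b'\}\|\le2\|O\|\sum_{b\in X}\|\{\tau b,b'\}\|\,.
\end{equation}
Define
\[
\theta(T,r):=\sup\sum_{b':\,|b-b'|>r}\|\{\tau_{t,s}b,b'\}\|\,,
\]
with the supremum over $\Lambda$, $\epsi$, $b$ and $|t-s|\le T$. By \eqref{eq:approx} and \eqref{eq:dual}, this quantity controls the spreading of every $O\in\A_X$ of definite parity:
\begin{equation}\label{eq:leak}
\|\tau O-\CE_{X^r}\tau O\|\le C\,|X|\,\|O\|\,\theta(T,r)\qquad\text{for }|t-s|\le T\,.
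\end{equation}

\begin{lemma}\label{lem:cone}
For every $p$ there is a constant, depending only on $p$ and the bounds for $G$, such that
\[
\|\{\tau_{t,s}b,b'\}\|\le C\Big(1+\frac{|b-b'|}{1+|t-s|}\Big)^{-p}\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: short times.} Let $A(t):=\tau_{t,s}b$. If $b'$ sits at $y$, then $[V_v,b']=\pm v(t,y)\,b'$, and so
\[
\partial_t\{A,b'\}=\big(\ad_{G+V_v}\pm\I v(t,y)\big)\{A,b'\}+\I\{A,[G,b']\}\,.
\]
The first term generates isometries. If $\Phi$ is any interaction for $G(t)$, then by \eqref{eq:single} the second term has norm at most
\[
4\sum_{Z\ni b'}\|\Phi(Z)\|\sum_{b''\in Z}\|\{A,b''\}\|\,.
\]
For $b',b''\in Z$ we have $1+|b-b'|\le\langle Z\rangle(1+|b-b''|)$. Summing over $b'$ shows that $\Theta(t):=\sum_{b'}(1+|b-b'|)^k\|\{A(t),b'\}\|$ satisfies
\[
\Theta(t)\le1+C\sup_u\|G(u)\|_{k+d,1}\,\Big|\int_s^t\Theta(u)\,\D u\Big|\,.
\]
As $k$ is arbitrary, Gr\"onwall's lemma gives $\theta(1,r)=\Or(r^{-\infty})$.

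\smallskip
\emph{Step 2: chaining.} Split $\tau=\tau_N\cdots\tau_1$ into evolutions of duration at most $T$, and put $b_j:=\tau_j\cdots\tau_1b$. We let the support grow by $r$ in each step and allow up to three extra jumps of length $r'$. For $0\le m\le3$, let $\Delta_{j,m}$ be the distance from $b_j$ to the odd operators supported within distance $jr+mr'$ of $b$, and let $O_{j,m}$ attain it. Then $\Delta_{0,m}=0$ and $\|O_{j,m}\|\le2$. For $m\ge1$ write
\[
b_j=O_{j,m-1}+(O_{j,m}-O_{j,m-1})+(b_j-O_{j,m})
\]
and apply $\tau_{j+1}$. Use \eqref{eq:leak} with $r'$ for the first piece, and with $r$ for the second, whose norm is at most $2\Delta_{j,m-1}$. The third piece keeps its norm. Thus
\[
\Delta_{j+1,m}\le\Delta_{j,m}+C(1+Nr+3r')^d\big(\theta(T,r)\,\Delta_{j,m-1}+\theta(T,r')\big)\,.
\]
For $m=0$, the splitting $b_j=O_{j,0}+(b_j-O_{j,0})$ gives the same bound with the last bracket replaced by $\theta(T,r)$. With $\Delta_m:=\max_j\Delta_{j,m}$ and $Q:=CN(1+Nr+3r')^d$, we obtain
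\begin{equation}\label{eq:chain}
\Delta_0\le Q\,\theta(T,r)\,,\qquad\Delta_m\le Q\big(\theta(T,r)\,\Delta_{m-1}+\theta(T,r')\big)\,.
\end{equation}
Moreover, $\|\{\tau b,b'\}\|\le2\Delta_m$ whenever $|b-b'|>Nr+mr'$.

\smallskip
\emph{Step 3: a quadratic cone.} Let $T\ge1$, $|t-s|\le T$ and $D:=|b-b'|>T^2$. Use $N=\lceil\sqrt D\rceil$ steps of duration at most $1$, with $r=\sqrt D/3$ and $r'=0$. Then $Nr<D$, and Step~1 gives
\[
\|\{\tau b,b'\}\|\le2\Delta_0\le CD^{d+1}\,\theta(1,\sqrt D/3)=\Or(D^{-\infty})\,.
\]
Summing over $b'$, we get $\theta(T,T^2)=\Or(T^{-\infty})$.

\smallskip
\emph{Step 4: the linear cone.} We may assume $p\ge22d+9$. Let $r(T)$ be the least $r\in\N_0$ with $\theta(T,r)\le T^{-p}$. By Step~3, $r(T)\le T^2$ for large $T$. Split an evolution of duration at most $T^3$ into $N=\lceil T^2\rceil$ steps, and use \eqref{eq:chain} with $r=r(T)$ and $r'=T^2$. Then $Q\le CT^{4d+2}$ and $\Delta_3\le(QT^{-p})^4+\Or(T^{-\infty})$. There are at most $CT^{6d}$ operators $b'$ with $|b-b'|\le T^6$, and Step~3 takes care of the others. Hence
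\[
\theta\big(T^3,Nr(T)+3T^2\big)\le CT^{22d+8-4p}+\Or(T^{-\infty})\le T^{-3p}
\]
for large $T$. So there is $T_0\ge2$ such that for all $T\ge T_0$
\[
\frac{r(T)}T\le T\qquad\text{and}\qquad\frac{r(T^3)}{T^3}\le\frac{r(T)}T+\frac4T\,.
\]
Every $T\ge T_0$ is reached from $[T_0,T_0^3)$ by repeated cubing, and the increments $4/T$ are summable along the way. Therefore $r(T)<cT$ for all $T\ge T_0$, with a constant $c$.

If $D=|b-b'|\ge c\max\{T_0,|t-s|\}$, choosing $T=D/c$ gives $\|\{\tau b,b'\}\|\le(D/c)^{-p}$. Otherwise the trivial bound $2$ suffices.
\end{proof}

If $H_0$ and $H_1$ decay exponentially, Steps 2--4 can be replaced by the usual Lieb--Robinson bound \cite{NSY1}, because the dressing $\E^{u\ad_Y}$ is only used for $|u|\le1$.

\section{Proofs of Lemmas~\ref{lem:closure} and~\ref{lem:comm}}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
We use the following criterion. Let $\mathcal T$ be a linear map that sends scalars to scalars, and sends each $O\in\A_X^\Num$ to a sum $\sum_{r\in\N_0}O_r$ with
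\[
O_r\in\A^\Num_{X^r}\,,\qquad\|O_r\|\le c\,(1+r)^{-m}\langle X\rangle^{d+1}\|O\|\,,\qquad m:=2k+d+2\,.
\]
Then
\begin{equation}\label{eq:crit}
\|\mathcal TA\|_{k,w}\le C\,c\,\|A\|_{k+d+1,w}\,.
\end{equation}
Indeed, apply $\mathcal T$ to each term $\Phi(X)$ of an interaction for $A$, and assign the $r$th piece to $X^r$. If $x\in X^r$, then $X$ contains one of the at most $C(1+r)^d$ sites $y$ with $|x-y|\le r$, and $w(x)\langle X^r\rangle\le2(1+r)^2w(y)\langle X\rangle$. What remains is the convergent sum $\sum_r(1+r)^{2k+d-m}$. We apply the criterion three times.

(a) For $\mathcal T=\ad_G$, let $O_r$ be the sum of $-\I[\Phi_G(Z),O]$ over the sets $Z$ of diameter $r$ that meet $X$. Optimising over $\Phi_G$ gives \eqref{eq:crit} with $c=C\|G\|_{m,1}$.

(b) For $\mathcal T=\epsi^{-1}\ad_{V_v}$, pick $x_0\in X$. As $O$ commutes with $\sum_{x\in X}n_x$,
\[
[V_v,O]=\sum_{x\in X}\big(v(x)-v(x_0)\big)[n_x,O]\,.
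\]
This lies in $\A_X^\Num$ and has norm at most $C\epsi\langle X\rangle^{d+1}\|O\|$, so only $r=0$ occurs.

(c) For $\mathcal T=\E^{s\ad_G}$, put $O_0:=\CE_X\mathcal TO$ and $O_r:=\CE_{X^r}(\mathrm{id}-\CE_{X^{r-1}})\mathcal TO$. By \eqref{eq:leak} and Lemma~\ref{lem:cone} with $p=m+d+1$, we can take $c=C(1+|s|)^p$.

It remains to bound derivatives in $t$ and $z$. In (a) and (b) we use Leibniz' rule. In (c) we use, in addition,
\[
\partial\,\E^{s\ad_G}=\int_0^s\E^{(s-u)\ad_G}\,\ad_{\partial G}\,\E^{u\ad_G}\,\D u\,.
\]
By iteration, every derivative of $\E^{s\ad_G}A$ is a finite sum of integrals over simplices of side $|s|$. The integrands are products of maps of types (a) and (c), applied to derivatives of $A$. So all its seminorms grow at most polynomially in $s$, and we can integrate against $\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
For even $O\in\A_X$ and $O'\in\A_Z$, \eqref{eq:single} and \eqref{eq:dual} give
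\[
\|[O',\tau O]\|\le4\,\|O\|\,\|O'\|\sum_{b\in X,\;b'\in Z}\|\{\tau b,b'\}\|\,.
\]
Sum this over the terms of interactions for $B$ and $A$, and use Lemma~\ref{lem:cone}. Then $\|[A,\tau B]\|$ is at most $C\|A\|_{d+1,w_H}\|B\|_{d+1,w_B}$ times
\[
\sum_{x,y\in\Lambda}\Big(w_B(x)\,w_H(y)\Big(1+\frac{|x-y|}{1+|t-s|}\Big)\Big)^{-d-1}\,.
\]
Exchange the $j$th coordinates of $x$ and $y$ for all $j$ with $(\ell_H)_j=1$. This bijection of $\Lambda^2$ preserves $|x-y|$ and, since $\ell_H\cdot\ell=0$, also $w_B(x)$. It turns $w_H(y)$ into $w_H(x)$. The sum over $y$ is now at most $C(1+|t-s|)^d$. The sum over $x$ factorises, because the two weights depend on different coordinates, and is at most $C\,\Vol$.
\end{proof}

\section{Proof of Lemma~\ref{lem:spaces}}\label{app:spaces}

Every $X\ni x$ contains a site $y$ with $\langle X\rangle\le2(1+|x-y|)$. Both $w(x)$ and $1+|x-y|$ are at most $1+d_L(x,y)$. Therefore
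\[
w(x)^k\sum_{X\ni x}\langle X\rangle^k\|\Phi(X)\|\le2^k\,\|\Phi\|_{\zeta,0,L_\alpha}\,\sup_r\big((1+r)^{2k}\zeta(r)\big)\sum_y(1+|x-y|)^{-d-1}\,.
\]
This proves the inequality and the inclusion $\mathcal L_{I,\mathcal S,\infty,L_\alpha}\subset\Q_w$.

For the converse we need an interaction that depends linearly on $A$. Order the sites and put, with $\{u\}^{-1}:=\emptyset$,
\[
A_{u,r}:=\big(\CE_{\{u\}^r}-\CE_{\{u\}^{r-1}}\big)\big(\CE_{\{x\le u\}}-\CE_{\{x<u\}}\big)A\,,\qquad u\in\Lambda\,,\ r\in\N_0\,.
\]
Then $A=\CE_\emptyset A+\sum_{u,r}A_{u,r}$. Assigning $A_{u,r}$ to the ball $\{u\}^r$ defines an interaction $\Phi$ that is smooth in $t$. The map $A\mapsto A_{u,r}$ has norm at most $4$, and it annihilates $\A_Z$ unless $u\in Z$ and $\mathrm{diam}\,Z\ge r$. Hence, for all $j$ and $k$,
\[
\|\partial_t^jA_{u,r}\|\le4\,\big((1+r)\,w(u)\big)^{-k}\,\|\partial_t^jA\|_{k,w}\,.
\]
At most $C(1+r)^d$ balls $\{u\}^r$ contain given sites $x$ and $y$, and for each of them $1+d_L(x,y)\le4(1+r)w(u)$. So for $A\in\Q_w$ and all $j,n$,
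\[
(1+d_L(x,y))^{d+1}\sum_{X\ni x,y}\langle X\rangle^n\|\partial_t^j\Phi(X)\|\le\psi_{j,n}\big(d_L(x,y)\big)\,,
\]
where $\psi_{j,n}$ is bounded, rapidly decreasing, and depends only on the bounds for $A$.

Enumerate these functions as $\psi_1,\psi_2,\dots$. Choose $r_k\ge k$ so large that
\[
\psi_i(r)\,(1+r/r_k)^k\le1+\sup\psi_i\qquad\text{for all }r\ge0\text{ and }i\le k\,.
\]
The binomial formula shows that this is possible. Put $\zeta(r):=\inf_{k\ge1}(1+r/r_k)^{-k}$. Then $\E^{-r}\le\zeta(r)\le1$, and $\zeta$ is non-increasing and rapidly decreasing. It satisfies $\zeta(r+s)\ge\zeta(r)\zeta(s)$, because each function in the infimum does. Thus $\zeta\in\mathcal S$. Every $\psi_i/\zeta$ is bounded, so $A\in\mathcal L_{I,\mathcal S,\infty,L_\alpha}$.\qed

\begin{thebibliography}{99}

\bibitem{BDF} S.~Bachmann, W.~De Roeck, M.~Fraas: The adiabatic theorem and linear response theory for extended quantum systems. Commun.\ Math.\ Phys.\ 361, 997--1027 (2018).

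\bibitem{BMY} S.~Bachmann, M.~Maier, A.~Young: Stretched-exponentially sharp local counterdiabatic driving. arXiv:2612.35653 (2026).

\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele, R.~Sims: Automorphic equivalence within gapped phases of quantum lattice systems. Commun.\ Math.\ Phys.\ 309, 835--871 (2012).

\bibitem{BTW} L.~Becker, S.~Teufel, M.~Wesle: The generalized adiabatic theorem for extended lattice systems. arXiv:2510.20914 (2025).

\bibitem{BTW2} L.~Becker, S.~Teufel, M.~Wesle: Automorphic equivalence within gapped phases of infinitely extended fermion systems. Preprint (2025).

\bibitem{CL} C.-F.~Chen, A.~Lucas: Finite speed of quantum scrambling with long range interactions. Phys.\ Rev.\ Lett.\ 123, 250605 (2019).

\bibitem{HW} M.~B.~Hastings, X.-G.~Wen: Quasiadiabatic continuation of quantum states: The stability of topological ground-state degeneracy and emergent gauge invariance. Phys.\ Rev.\ B 72, 045141 (2005).

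\bibitem{HT1} J.~Henheik, S.~Teufel: Adiabatic theorem in the thermodynamic limit: Systems with a uniform gap. J.\ Math.\ Phys.\ 63, 011901 (2022).

\bibitem{HT2} J.~Henheik, S.~Teufel: Adiabatic theorem in the thermodynamic limit: Systems with a gap in the bulk. Forum Math.\ Sigma 10, e4 (2022).

\bibitem{HeWe} J.~Henheik, T.~Wessel: Response theory for locally gapped systems. arXiv:2410.10809 (2024).

\bibitem{KS} A.~Kapustin, N.~Sopenko: Local Noether theorem for quantum lattice systems and topological invariants of gapped states. J.\ Math.\ Phys.\ 63, 091903 (2022).

\bibitem{K} T.~Kato: Perturbation Theory for Linear Operators. Springer (1966).

\bibitem{Ku} R.~Kubo: Statistical-mechanical theory of irreversible processes.~I. J.\ Phys.\ Soc.\ Japan 12, 570--586 (1957).

\bibitem{KuSa} T.~Kuwahara, K.~Saito: Strictly linear light cones in long-range interacting systems of arbitrary dimensions. Phys.\ Rev.\ X 10, 031010 (2020).

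\bibitem{LR} E.~H.~Lieb, D.~W.~Robinson: The finite group velocity of quantum spin systems. Commun.\ Math.\ Phys.\ 28, 251--257 (1972).

\bibitem{MT} D.~Monaco, S.~Teufel: Adiabatic currents for interacting fermions on a lattice. Rev.\ Math.\ Phys.\ 31, 1950009 (2019).

\bibitem{NSY1} B.~Nachtergaele, R.~Sims, A.~Young: Lieb--Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems. Contemp.\ Math.\ 717, 93--115 (2018).

\bibitem{NSY2} B.~Nachtergaele, R.~Sims, A.~Young: Quasi-locality bounds for quantum lattice systems.~I. J.\ Math.\ Phys.\ 60, 061101 (2019).

\bibitem{T} S.~Teufel: Non-equilibrium almost-stationary states and linear response for gapped quantum systems. Commun.\ Math.\ Phys.\ 373, 621--653 (2020). Statement numbers refer to arXiv:1708.03581.

\bibitem{TW} S.~Teufel, T.~Wessel: Lieb--Robinson bounds, automorphic equivalence and LPPL for long-range interacting fermions. arXiv:2507.03319 (2025).

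\bibitem{Tr} M.~C.~Tran et al.: Hierarchy of linear light cones with long-range interactions. Phys.\ Rev.\ X 10, 031009 (2020).

\bibitem{YL} C.~Yin, A.~Lucas: Prethermalization and the local robustness of gapped systems. arXiv:2209.11242 (2022).

\end{thebibliography}

\end{document}
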